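\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Mod}{{\mathcal M}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\CP}[1]{\mathbb{C}P^{#1}}

\DeclareMathOperator{\Dol}{Dol}
\DeclareMathOperator{\Betti}{B}
\DeclareMathOperator{\degen}{deg}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{lem}{Lemma}
\newtheorem{theorem}{Theorem}

\title[Geometric P=W conjecture via areas of spectral curves]{The Geometric P=W conjecture in the Painlev\'e cases via areas of spectral curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the homotopy commutativity assertion of the Geometric P=W conjecture for the Painlev\'e spaces.
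A single estimate for the area of the spectral curve treats all cases at once.
It replaces the plumbing calculus and the case by case description of the divisors at infinity on both sides.
\end{abstract}

\maketitle

\section{Introduction and statement of the main result}\label{sec:Intro}

This note compares the ends of the two moduli spaces attached to a Painlev\'e equation.
Fix one of the types
$$
  X\in\{ I, II, III(D6), III(D7), III(D8), IV, V_{\degen}, V, VI \}
$$
and generic values of the continuous parameters, as in~\cite{NS}.
No step below depends on $X$, so we drop it from the notation.
The Dolbeault space $\Mod_{\Dol}$ is the moduli space of stable parabolic Higgs bundles $(\E,\theta)$ of rank $2$ and fixed degree on $\CP1$, with prescribed polar parts along a divisor of degree $4$; see~\cite{ISS1,ISS2,ISS3}.
The Betti space $\Mod_{\Betti}$ is the corresponding variety of monodromy and Stokes data~\cite{PS}.
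Both are smooth complex surfaces.

As in~\cite{NS}, the comparison diffeomorphism
$$
  \psi:\Mod_{\Dol}\to\Mod_{\Betti},
$$
which comes from non-abelian Hodge theory~\cite{BB} and the Riemann--Hilbert correspondence, is part of the given data.
We will use only that it is a homeomorphism.
The determinant of $\theta$ defines the \emph{Hitchin map}
$$
  h:\Mod_{\Dol}\to\C ,
$$
a proper elliptic fibration. We write $B_R(0)=\{t\in\C : |t|<R\}$.

Let $\widetilde{\Mod}_{\Betti}$ be a smooth compactification of $\Mod_{\Betti}$ by a simple normal crossing divisor $D=\bigcup_j D_j$, any two of whose components meet at most once.
Its nerve $\N$ is the graph with a vertex $j$ for each $D_j$ and an edge for each crossing.
The realization $|\N|$ is homotopy equivalent to $S^1$ (see~\cite{PS,Sz_PW}, or Section~\ref{sec:discussion}).
Choose open tubular neighbourhoods $\widetilde T_j$ of the curves $D_j$, so thin that the nerve of $\{\widetilde T_j\}$ is again $\N$.
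Put $T_j=\widetilde T_j\setminus D$ and $T=\bigcup_j T_j\subset\Mod_{\Betti}$.
A partition of unity subordinate to $\{T_j\}$ gives the barycentric coordinates of Simpson's map~\cite{Sim}
$$
  \phi:T\to|\N| .
$$

\begin{theorem}\label{thm:main}
For every sufficiently large $R$ there is a homotopy equivalence $b$ such that the square
$$
  \xymatrix{\Mod_{\Dol}\setminus h^{-1}(B_R(0)) \ar[d]_{h} \ar[r]^-{\psi} & T \ar[d]^{\phi} \\
  \C\setminus B_R(0) \ar[r]^-{b} & |\N| }
$$
commutes up to homotopy. The same holds for any homeomorphism $\Mod_{\Dol}\to\Mod_{\Betti}$ in place of $\psi$.
\end{theorem}

This is the theorem of A.~N\'emethi and Sz.~Szab\'o~\cite[Theorem~1]{NS}.
It is the Painlev\'e case of the Geometric $P=W$ conjecture of L.~Katzarkov, A.~Noll, P.~Pandit and C.~Simpson~\cite[Conjecture~1.1]{KNPS}, \cite[Conjecture~11.1]{Sim}.
Szab\'o has another topological proof~\cite[Theorem~2]{Sz_PW}, based on explicit descriptions of both spaces, and a proof for type $VI$ by abelianization~\cite{Sz_ab}.
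For other cases of the conjecture see M.~Mauri, E.~Mazzon and M.~Stevenson~\cite{MMS}, M.~Eper and Szab\'o~\cite{ES}, and the recent preprint of P.~Huang and T.~Su~\cite{HS}, which treats reductive groups and logarithmic singularities.

The work closest to ours is~\cite{NS}.
For each $X$, it starts from the fiber at infinity of an elliptic compactification of $\Mod_{\Dol}$ and from the singularities at infinity of $\Mod_{\Betti}$.
It determines the two plumbing graphs, connects them by Neumann's moves, and reads off from the graphs that the boundary has first Betti number $1$ and that $\phi$ is a torus bundle.
It concludes by comparing two epimorphisms onto $\Z$.

We keep this last idea, from~\cite[Section~5]{NS}, and replace what precedes it by two lemmas.
The first says that the monodromy of $h$ at infinity has no invariant cycle.
The reason is that the area of the spectral curve over $t$ tends to $0$ on average but is at least $c/|t|$, and a single-valued period cannot decay at such a rate.
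The second is a standard property of nerves, valid for any normal crossing divisor.
We need no compactification of $\Mod_{\Dol}$, no classification of singular fibers, no self-intersection numbers and no division into cases.
The link between monodromy and growth of periods is classical~\cite{Kod}; it also governs the volume growth of the semi-flat metrics in~\cite{Hein}.

\section{Structure of the spaces}

\subsection{Dolbeault space}\label{subsec:Dolbeault}

We recall the spectral description of $h$.
Let $\Delta$ be the polar divisor, so that $\theta:\E\to\E\otimes K(\Delta)$ and $K(\Delta)\cong\mathcal O(2)$.
The polar parts fix $\tr\theta$, and they fix the restriction of $\det\theta$ to $\Delta$. Hence
\begin{equation}\label{eq:pencil}
  \tfrac14(\tr\theta)^2-\det\theta=f_t:=P+tQ ,\qquad t=h(\E,\theta),
\end{equation}
where $P$ and $Q\neq0$ are fixed sections of $\mathcal O(4)$, and $Q$ has divisor $\Delta$.
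We regard them as polynomials of degree at most $4$ in an affine coordinate $x$.
The spectral curve is the double cover of $\CP1$ given by
$$
  \Sigma_t:\quad y^2=f_t(x).
$$
At a multiple point of $\Delta$, the section $P$ is non-zero (untwisted case) or has a simple zero (twisted case).
So $P$ and $Q$ have no common multiple zero, and by Bertini's theorem $\Sigma_t$ is a smooth curve of genus $1$ for all but finitely many $t$.
Fix $R_0>0$ such that it is smooth for $|t|\geq R_0$.

The spectral correspondence states that, over the set where $\Sigma_t$ is smooth, direct image of line bundles identifies the family $\Pic^d(\Sigma_t)$, for a fixed $d$, with the family $h^{-1}(t)$.
See~\cite[Proposition~3.6]{BNR}, and~\cite{Sz_BNR,ISS1,ISS2,ISS3} for the version with prescribed polar parts.
Thus $h$ is a torus bundle over $\{|t|\geq R_0\}$, and there we have an isomorphism of local systems
\begin{equation}\label{eq:BNR}
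  H^1(h^{-1}(t),\Z)\cong H_1(\Sigma_t,\Z).
\end{equation}

\begin{lem}\label{lem:Dol}
For $R\geq R_0$, the monodromy along the circle $|t|=R$ fixes no non-zero element of $H^1(h^{-1}(t),\Z)$.
\end{lem}

\begin{proof}
Let $\lambda$ be Lebesgue measure on $\C$, and set
$$
  A(t)=\int_{\C}\frac{d\lambda(x)}{|f_t(x)|}.
$$
If $\Sigma_t$ is smooth, then $2A(t)$ is its area in the flat metric $|dx/y|^2$; in particular $A(t)$ is finite.

\emph{The mean value of $A$ over large disks tends to $0$.}
Let $\mu(r)$ be the mean of $1/|1+s|$ over the disk $|s|\leq r$.
We have $\mu(r)\leq2/r$, since the integral of $1/|s|$ over a disk of radius $r$ is largest when the center is $0$.
Also $\mu(r)\leq2$ for $r\leq1/2$, so $\mu\leq4$ everywhere.
Put $f=f_{R_0}$, so that $f_t=f\cdot(1+(t-R_0)Q/f)$.
By Tonelli's theorem, the mean of $A$ over the disk $|t-R_0|\leq\rho$ equals
$$
  \int_{\C}\mu\Bigl(\rho\,\Bigl|\frac{Q(x)}{f(x)}\Bigr|\Bigr)\,\frac{d\lambda(x)}{|f(x)|}.
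$$
As $\rho\to\infty$ the integrand tends to $0$ almost everywhere, and it is dominated by the integrable function $4/|f|$.
So the mean tends to $0$.

\emph{An invariant class would bound $A$ away from $0$ near infinity.}
Suppose that there is a non-zero invariant class.
By~\eqref{eq:BNR} there is a basis $\alpha,\beta$ of $H_1(\Sigma_t,\Z)$ with $\alpha\cdot\beta=1$ and $\alpha$ invariant.
The monodromy preserves the intersection form, so it sends $\beta$ to $\beta+n\alpha$ for some $n\in\Z$. Put
$$
  \omega(t)=\int_\alpha\frac{dx}{y},\qquad
  \tau(t)=\frac1{\omega(t)}\int_\beta\frac{dx}{y},\qquad
  q(t)=e^{2\pi i\tau(t)} .
$$
Then $\omega$ and $q$ are single-valued, holomorphic and nowhere zero on $\{|t|>R\}$.
Moreover $\operatorname{Im}\tau>0$, and the area of the period parallelogram is
\begin{equation}\label{eq:area}
  2A=|\omega|^2\operatorname{Im}\tau .
\end{equation}
As $|q|<1$, the function $q$ extends holomorphically to $t=\infty$.
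There it has at worst a zero of finite order, and $|q(\infty)|<1$ by the maximum principle.
Since $2\pi\operatorname{Im}\tau=-\log|q|$, there are constants $c,C>0$ such that
\begin{equation}\label{eq:tau}
  c\leq\operatorname{Im}\tau(t)\leq C\log|t| \qquad\text{for large }|t|.
\end{equation}
By~\eqref{eq:pencil} we have $f_t(x)=O(|t|)$ uniformly on $|x|\leq1$.
Integrating over this disk alone gives $A(t)\geq c'/|t|$ for large $|t|$, with $c'>0$.
Now~\eqref{eq:area} and~\eqref{eq:tau} yield
$$
  |\omega(t)|^{-2}=O(|t|\log|t|).
$$
Thus $1/\omega=o(|t|)$.
The Laurent series of $1/\omega$ therefore contains no positive power of $t$, and $1/\omega$ is bounded near infinity.
By~\eqref{eq:area} and~\eqref{eq:tau} again, $A$ has a positive lower bound outside a disk.
This contradicts the first part of the proof.
\end{proof}

If one grants the compactification of $\Mod_{\Dol}$ used in~\cite{Sz_PW,NS}, the lemma can also be read off from Kodaira's list.
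The fiber at infinity has type $D_n^{(1)}$, $E_6^{(1)}$, $E_7^{(1)}$ or $E_8^{(1)}$, so the monodromy has trace $-2$, $-1$, $0$ or $1$ respectively~\cite{Kod}.
An element of $\mathrm{SL}(2,\Z)$ with a non-zero fixed vector has trace $2$.

\subsection{Betti space}\label{subsec:Betti}

On this side we use only the definition of $\phi$.

\begin{lem}\label{lem:Betti}
Let $Z\subset\Mod_{\Betti}$ be compact. Every loop in $|\N|$ is freely homotopic to the image under $\phi$ of a loop in $T\setminus Z$.
\end{lem}

\begin{proof}
Let $V_j$ be the connected component of $\widetilde T_j\setminus Z$ containing $D_j$, and put $W_j=V_j\setminus D\subset T_j\setminus Z$.
As $D$ has real codimension $2$, each $W_j$ is path connected, and $W_i\cap W_j\neq\emptyset$ whenever $D_i$ meets $D_j$.

We may assume that the given loop is a closed edge path, with successive vertices $j_k$, $k\in\Z/n$.
Choose points $p_k\in W_{j_{k-1}}\cap W_{j_k}$ and paths $\gamma_k$ in $W_{j_k}$ from $p_k$ to $p_{k+1}$.
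The point $\phi(p_k)$ lies on the edge $[j_{k-1},j_k]$.
The path $\phi\circ\gamma_k$ stays in the closed star of $j_k$, which is a tree.
It is therefore homotopic, relative to its ends, to the path running along the edges from $\phi(p_k)$ to $j_k$ and on to $\phi(p_{k+1})$.
These paths together make up the given loop, so the concatenation of the $\gamma_k$ is as required.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Put $C_R=\C\setminus B_R(0)$ and $U_R=h^{-1}(C_R)$.
The set $\psi^{-1}(\Mod_{\Betti}\setminus T)$ is compact.
Take any $R\geq R_0$ larger than the maximum of $|h|$ on it.
Then $\psi(U_R)\subset T$, and we obtain a homomorphism
$$
  \chi=(\phi\circ\psi)_*:\pi_1(U_R)\to\pi_1(|\N|)\cong\Z .
$$
Since $h$ is proper, $\psi(U_R)$ contains the complement of a compact subset of $\Mod_{\Betti}$.
Hence $\chi$ is onto, by Lemma~\ref{lem:Betti}.

Let $F$ be a fiber of the torus bundle $h:U_R\to C_R$. In the exact sequence
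$$
  1\to\pi_1(F)\to\pi_1(U_R)\xrightarrow{\ h_*\ }\pi_1(C_R)\to1 ,
$$
conjugation by a lift of a generator of $\pi_1(C_R)\cong\Z$ acts on $\pi_1(F)$ as the monodromy.
The target of $\chi$ is abelian, so the restriction of $\chi$ to $\pi_1(F)$ is an invariant element of $H^1(F,\Z)$.
It vanishes by Lemma~\ref{lem:Dol}.
Therefore $\chi=\bar\chi\circ h_*$ for a homomorphism $\bar\chi:\pi_1(C_R)\to\pi_1(|\N|)$.
This is a surjection between infinite cyclic groups, hence an isomorphism.

Both $C_R$ and $|\N|$ have the homotopy type of $S^1$, so $\bar\chi$ is induced by a homotopy equivalence $b:C_R\to|\N|$.
The maps $b\circ h$ and $\phi\circ\psi$ from the connected manifold with boundary $U_R$ to $|\N|=K(\Z,1)$ induce the same homomorphism on $\pi_1$.
Hence they are homotopic. \qed

\section{Discussion of the hypotheses}\label{sec:discussion}

The equivalence $|\N|\simeq S^1$ belongs to the setting of the theorem in~\cite{NS}.
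It needs no case analysis either, because neither lemma uses it.
Lemma~\ref{lem:Dol} and the exact sequence above give $H_1(U_R,\Q)\cong\Q$.
By Lemma~\ref{lem:Betti}, the graph $\N$ is connected and $H_1(|\N|,\Q)$ is a quotient of this group.
So it suffices to exhibit one cycle in $\N$.
As the homotopy type of $|\N|$ is independent of the compactification, we may choose a convenient one.

By~\cite{PS}, $\Mod_{\Betti}$ is a smooth affine cubic surface whose equation has cubic part $x_1x_2x_3$.
Its projective closure meets the plane at infinity in a reduced triangle.
The closure is thus smooth away from the three vertices, and hence normal.
Take a log resolution that is an isomorphism away from the vertices.
Its fibers over them are connected, by Zariski's main theorem.
Together with the proper transforms of the three sides, they give a cycle in $\N$.

Finally, the proof uses $\psi$ only near infinity.
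It applies unchanged to any homeomorphism between closed subsets of $\Mod_{\Dol}$ and $\Mod_{\Betti}$ with relatively compact complements.
The plumbing moves of~\cite[Section~4]{NS} construct such a map independently of non-abelian Hodge theory.
That construction is a separate result, which Theorem~\ref{thm:main} does not require and which we do not reprove.

\begin{thebibliography}{99}

\bibitem{BNR}
A.~Beauville, M.~S.~Narasimhan, S.~Ramanan,
\emph{Spectral curves and the generalised theta divisor},
J. Reine Angew. Math. \textbf{398} (1989), 169--179.

\bibitem{BB}
O.~Biquard, P.~Boalch,
\emph{Wild non-abelian Hodge theory on curves},
Compos. Math. \textbf{140} (2004), 179--204.

\bibitem{ES}
M.~Eper, Sz.~Szab\'o,
\emph{Asymptotic geometry of non-abelian Hodge theory and Riemann--Hilbert correspondence, rank three $\widetilde E_6$ case},
arXiv:2407.20638.

\bibitem{Hein}
H.-J.~Hein,
\emph{Gravitational instantons from rational elliptic surfaces},
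J. Amer. Math. Soc. \textbf{25} (2012), 355--393.

\bibitem{HS}
P.~Huang, T.~Su,
\emph{The geometric $P=W$ conjecture for reductive groups},
arXiv:2612.20976.

\bibitem{ISS1}
P.~Ivanics, A.~Stipsicz, Sz.~Szab\'o,
\emph{Two-dimensional moduli spaces of rank $2$ Higgs bundles over $\CP1$ with one irregular singular point},
J. Geom. Phys. \textbf{130} (2018); arXiv:1604.08503.

\bibitem{ISS2}
P.~Ivanics, A.~Stipsicz, Sz.~Szab\'o,
\emph{Hitchin fibrations on moduli of irregular Higgs bundles and motivic wall-crossing},
J. Pure Appl. Algebra \textbf{223} (2019); arXiv:1710.09922.

\bibitem{ISS3}
P.~Ivanics, A.~Stipsicz, Sz.~Szab\'o,
\emph{Hitchin fibrations on two-dimensional moduli spaces of irregular Higgs bundles with one singular fiber},
SIGMA \textbf{15} (2019); arXiv:1808.10125.

\bibitem{KNPS}
L.~Katzarkov, A.~Noll, P.~Pandit, C.~Simpson,
\emph{Harmonic maps to buildings and singular perturbation theory},
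Comm. Math. Phys. \textbf{336} (2015), 853--903.

\bibitem{Kod}
K.~Kodaira,
\emph{On compact analytic surfaces II},
Ann. of Math. \textbf{77} (1963), 563--626.

\bibitem{MMS}
M.~Mauri, E.~Mazzon, M.~Stevenson,
\emph{On the geometric $P=W$ conjecture},
Selecta Math. \textbf{28} (2022); arXiv:1810.11837.

\bibitem{NS}
A.~N\'emethi, Sz.~Szab\'o,
\emph{The Geometric $P=W$ conjecture in the Painlev\'e cases via plumbing calculus},
Int. Math. Res. Not. (2022), doi:10.1093/imrn/rnaa245; arXiv:2001.11720.

\bibitem{PS}
M.~van der Put, M.-H.~Saito,
\emph{Moduli spaces for linear differential equations and the Painlev\'e equations},
Ann. Inst. Fourier \textbf{59} (2009), 2611--2667.

\bibitem{Sim}
C.~Simpson,
\emph{The dual boundary complex of the $SL_2$ character variety of a punctured sphere},
Ann. Fac. Sci. Toulouse Math. \textbf{25} (2016), 317--361.

\bibitem{Sz_BNR}
Sz.~Szab\'o,
\emph{The birational geometry of unramified irregular Higgs bundles on curves},
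Internat. J. Math. \textbf{28} (2017).

\bibitem{Sz_PW}
Sz.~Szab\'o,
\emph{Perversity equals weight for Painlev\'e spaces},
Adv. Math. \textbf{383} (2021); arXiv:1802.03798.

\bibitem{Sz_ab}
Sz.~Szab\'o,
\emph{Simpson's geometric $P=W$ conjecture in the Painlev\'e VI case via abelianization},
arXiv:1906.01856.

\end{thebibliography}

\end{document}
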